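\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Dom}{Dom}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\begin{document}

\title[The cubic Szeg\H{o} flow on the Hardy class]{The cubic Szeg\H{o} equation on the real line: an elementary proof of well-posedness on the Hardy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

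\subjclass[2020]{Primary 47B35, secondary 37K10}
\keywords{Cubic Szeg\H{o} equation, Hankel operators, stability estimate}

\begin{abstract}
G\'erard and Pushnitski proved that the cubic Szeg\H{o} flow on the real line has a continuous extension to the Hardy class $H^2$. We give a short proof of their theorem by estimating the $L^2$ distance between two regular solutions. The proof uses only bounded operators and does not need the explicit formula for the flow, which we recover afterwards for all data in $H^2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}\label{sec.a}

\subsection{The cubic Szeg\H{o} equation}
Let $H^p$ be the Hardy class of the upper half-plane, viewed as a subspace of $L^p=L^p(\bbR)$, and let $\bbP:L^2\to H^2$ be the orthogonal projection. The \emph{cubic Szeg\H{o} equation}
\begin{equation}
i\partial_tu=\bbP(\abs{u}^2u)
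\label{a1}
\end{equation}
is the Hamiltonian evolution with energy $E(u)=\frac14\norm{u}_{L^4}^4$. It was introduced by G\'erard and Grellier \cite{GG1} on the circle and by Pocovnicu \cite{OP1,OP2} on the line.

Its flow is defined by \cite[Theorem~1.1]{OP1}: \emph{for each initial datum $u\in H^2\cap W^{1/2,2}$, equation \eqref{a1} has exactly one solution $t\mapsto\Phi(t)u$ in $C(\bbR;H^2\cap W^{1/2,2})$; if $u\in W^{s,2}$ with $s>1/2$, this solution lies in $C(\bbR;W^{s,2})$.} Here $W^{s,2}$ is the Sobolev space on $\bbR$. This is the only fact about \eqref{a1} that we use without proof.

\subsection{Main results}
Our aim is a simple proof of the following theorem.

\begin{theorem}[G\'erard--Pushnitski \cite{GP2}]\label{thm.a1}
The maps $\Phi(t)$, $t\in\bbR$, extend to a group of maps of $H^2$ such that for every $u\in H^2$:
\begin{enumerate}[\rm (i)]
\item
$\norm{\Phi(t)u}_{H^2}=\norm{u}_{H^2}$;
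\item
if $u_n\to u$ in $H^2$, then $\Phi(t)u_n\to\Phi(t)u$ in $H^2$, locally uniformly in $t$;
\item
the trajectory $t\mapsto\Phi(t)u$ belongs to $C(\bbR;H^2)$;
\item
if also $u\in H^4$, then $\Phi(t)u\in H^4$ and $E(\Phi(t)u)=E(u)$.
\end{enumerate}
\end{theorem}

We deduce it from one inequality for data in the dense subspace
\[
\calD=H^2\cap W^{1,2}\subset L^\infty .
\]
Write $\norm{\cdot}$ and $\jap{\cdot,\cdot}$ for the norm and the inner product of $L^2$, the latter linear in the first argument. For $u\in H^2\cap L^\infty$, the Hankel operator $H_uf=\bbP(u\overline f)$ is bounded and anti-linear on $H^2$, and
\begin{equation}
\jap{H_uf,g}=\int_\bbR u\overline f\overline g\,dx=\jap{H_ug,f}.
\label{a2}
\end{equation}
Hence $H_u^2$ is linear, self-adjoint and non-negative. Set
\[
R_\kappa(u)=(I+\kappa^{-2}H_u^2)^{-1}u,\quad \kappa>0.
\]

\begin{theorem}\label{thm.a2}
Let $u,v\in\calD$ and $d(s)=\norm{e^{-isH_u^2}u-e^{-isH_v^2}v}$. Then for all $t\in\bbR$ and $\kappa>0$,
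\begin{equation}
\begin{split}
\norm{\Phi(t)u-\Phi(t)v}\leq{}&2\norm{u-R_\kappa(u)}+2\norm{v-R_\kappa(v)}\\
&+d(t)+\kappa\Abs{2(\norm{u}+\norm{v})\int_0^td(s)\,ds}^{1/2}.
\end{split}
\label{a3}
\end{equation}
\end{theorem}

The right hand side involves only the initial data. We will see that it can be made small along any sequence in $\calD$ that converges in $H^2$.

\subsection{Methods used in the proof}
In \cite{GP2} the extension is defined by an explicit formula, and the difficulty is to show that this formula loses no $L^2$ norm. That argument uses the theory of unbounded Hankel operators from \cite{GP1}, which rests on a classification of the invariant subspaces of the direct sum of the shift and its adjoint. It then passes to the Cayley transform of a dissipative operator and analyses its Wold decomposition, relying through \cite{GP1} on the Kato--Rosenblum theorem.

We replace these tools by two estimates. The first says that $R_\kappa$ behaves like the pointwise truncation $u/(1+\kappa^{-2}\abs{u}^2)$: it is $1$-Lipschitz in $L^2$, and $\abs{R_\kappa(u)}\leq\kappa$. The second, a consequence of Plancherel's theorem, compares the Lax propagators of two solutions when they are tested against \emph{bounded} functions. Testing against the truncations of the two solutions gives \eqref{a3}. Convergence is thus strong from the outset, and the question of loss of norm does not arise.

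\subsection{Relation to other results}
The analogue of Theorem~\ref{thm.a1} on the circle was proved in \cite{GP1}, and the matrix equation is treated via unbounded Hankel operators in \cite{GLM}. General criteria for an explicit formula to preserve the norm have been developed by G\'erard and Lenzmann \cite{GL1,GL2}, with applications to half-wave maps, and by G\'erard and Pushnitski \cite{GP3}. We do not use these criteria. We have not found Theorem~\ref{thm.a2}, or this route to Theorem~\ref{thm.a1}, in the literature. The ingredients, however, have the following antecedents.

Lemma~\ref{lma.c1} is the Lax pair of \cite{GG1,OP1} in a different gauge; on $H^2$ our propagator is the operator $\Omega_t$ of \cite{GG3}. The operator $L_u(t)$ comes from \cite{GP2}, and Lemma~\ref{lma.c2} is a version of the conjugation identity behind the explicit formula there. We state it for a unitary group on $L^2$, which avoids questions of domains; compare the semigroup approach of \cite{Sun}.

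The resolvent of $H_u^2$ is familiar from the Szeg\H{o} hierarchy \cite{GG2,OP2}. The system \eqref{b1} is the counterpart on the line of the system used for Riemann--Hilbert factorisation in the $SU(2)$ nonlinear Fourier transform \cite{AMT,ALMTW}. The argument for the identity \eqref{b2} and the use of the skew-symmetry of the system are borrowed from that setting.

The Plancherel bound in Lemma~\ref{lma.c3} is Rosenblum's device from trace class scattering theory; see \cite{Ros} and \cite[Chapter~X]{Kato}. Finally, proving convergence first for an unknown built from the resolvent of the Lax operator is a strategy of Killip and Vi\c{s}an \cite{KV}.

\subsection{The structure of the paper}
Section~\ref{sec.b} treats $R_\kappa$. Theorem~\ref{thm.a2} is proved in Section~\ref{sec.c} and Theorem~\ref{thm.a1} in Section~\ref{sec.d}. Section~\ref{sec.e} is a supplement, needed for neither theorem, in which we recover the explicit formula of \cite{GP2} on all of $H^2$.

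\subsection{Notation}
We put $\wh f(\xi)=\int_\bbR f(x)e^{-ix\xi}dx$. The orthogonal complement of $H^2$ in $L^2$ is $H^2_-=\{\overline f:f\in H^2\}$. Recall that multiplication by a bounded element of $H^2$ preserves $H^2$, and likewise for $H^2_-$. For $\xi\in\bbR$, let $S_\xi$ be the unitary operator of multiplication by $e^{i\xi x}$ on the whole of $L^2$. The rank one operator $f\mapsto\jap{f,\varphi}\psi$ is written $\jap{\cdot,\varphi}\psi$. Subscripts $s,t$ denote time, so that $u_t=\Phi(t)u$, while $m,n$ label sequences.

\section{The truncation $R_\kappa$}\label{sec.b}

\subsection{Boundedness and Lipschitz continuity}

\begin{lemma}\label{lma.b1}
For $u,v\in H^2\cap L^\infty$ and $\kappa>0$, we have
\[
\norm{R_\kappa(u)}_{L^\infty}\leq\kappa,\qquad
\norm{R_\kappa(u)-R_\kappa(v)}\leq\norm{u-v}.
\]
\end{lemma}

\begin{proof}
Put $b=\kappa^{-1}R_\kappa(u)$, $c=\kappa^{-1}H_ub$ and $a=1-c$. Then $\kappa b=u-H_uc$, and so
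\begin{equation}
\kappa b=\bbP(u\overline a),\qquad \kappa c=\bbP(u\overline b).
\label{b1}
\end{equation}

\emph{Step 1: a pointwise identity.}
By \eqref{b1}, the functions $h_1=u\overline b-\kappa c$ and $h_2=u\overline a-\kappa b$ lie in $H^2_-$. In the combination $\overline ah_1-\overline bh_2$ the terms containing $u$ cancel, and we get
\[
\kappa(\abs{a}^2+\abs{b}^2-1)=h_1-\kappa\overline c-\overline ch_1-\overline bh_2 .
\]
Each term on the right is an element of $H^2_-$ or a product of two such elements. The Fourier transform of the right side is therefore a function in $L^2+L^\infty$ that vanishes a.e.\ on $(0,\infty)$. Since the left side is real, this function vanishes a.e.\ on $(-\infty,0)$ too. Thus
\begin{equation}
\abs{a}^2+\abs{b}^2=1\quad\text{a.e.\ on }\bbR,
\label{b2}
\end{equation}
which gives the first claim.

\emph{Step 2: the Lipschitz bound.}
Let $\wt a,\wt b,\wt c$ be the functions associated with $v$, and put $\beta=b-\wt b$, $\gamma=c-\wt c$. Subtracting the two systems \eqref{b1} gives
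\[
\kappa\beta+H_u\gamma=\bbP\bigl((u-v)\overline{\wt a}\bigr),\qquad
\kappa\gamma-H_u\beta=\bbP\bigl((u-v)\overline{\wt b}\bigr).
\]
Pair the first equation with $\beta$, pair the second with $\gamma$, and add. The Hankel terms cancel by \eqref{a2}, leaving
\[
\kappa(\norm{\beta}^2+\norm{\gamma}^2)=\jap{u-v,\wt a\beta+\wt b\gamma}.
\]
By \eqref{b2} for $v$, we have $\abs{\wt a\beta+\wt b\gamma}^2\leq\abs{\beta}^2+\abs{\gamma}^2$ a.e. Hence
\begin{equation}
\kappa^2(\norm{\beta}^2+\norm{\gamma}^2)\leq\norm{u-v}^2,
\label{b3}
\end{equation}
which gives the second claim.
\end{proof}

\subsection{A convergence argument}

\begin{lemma}\label{lma.b2}
Let $u_n\in H^2\cap L^\infty$ be a sequence that converges in $H^2$. Then:
\begin{enumerate}[\rm (i)]
\item
$\sup_n\norm{u_n-R_\kappa(u_n)}\to0$ as $\kappa\to\infty$;
\item
$e^{-itH_{u_n}^2}u_n$ converges in $H^2$, locally uniformly in $t$.
\end{enumerate}
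\end{lemma}

\begin{proof}
(i) For each fixed $n$ we have $R_\kappa(u_n)\to u_n$ as $\kappa\to\infty$. By Lemma~\ref{lma.b1},
\[
\norm{u_n-R_\kappa(u_n)}\leq2\norm{u_n-u_m}+\norm{u_m-R_\kappa(u_m)}.
\]
So the upper limit of the supremum in (i) is at most $2\sup_{n\geq m}\norm{u_n-u_m}$ for every $m$, and hence is zero.

(ii) Let $C_0$ be the space of continuous functions on $[0,\infty)$ that vanish at infinity, and let $r_\kappa(\lambda)=(1+\kappa^{-2}\lambda)^{-1}$. For $\kappa\neq\mu$ the product $r_\kappa r_\mu$ is a linear combination of $r_\kappa$ and $r_\mu$, and it tends to $r_\kappa^2$ uniformly as $\mu\to\kappa$. The closed span of the $r_\kappa$ is thus an algebra, and it equals $C_0$ by the Stone--Weierstrass theorem.

The linear maps
\[
\Lambda_n:C_0\to H^2,\qquad \Lambda_n\varphi=\varphi(H_{u_n}^2)u_n,
\]
are uniformly bounded, and by Lemma~\ref{lma.b1} they converge at each $r_\kappa$. Hence they converge uniformly on compact subsets of $C_0$. Taking the compact set $\{e^{-it\lambda}r_\kappa(\lambda):\abs{t}\leq T\}$, we see that $e^{-itH_{u_n}^2}R_\kappa(u_n)$ converges uniformly for $\abs{t}\leq T$. Now let $\kappa\to\infty$ and use (i).
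\end{proof}

\section{Comparison of two solutions}\label{sec.c}

Throughout this section the initial data lie in $\calD$. Since $W^{1,2}$ is an algebra on which $\bbP$ is bounded, \eqref{a1} shows that $t\mapsto u_t$ is $C^1$ with values in $W^{1,2}\subset L^\infty$.

\subsection{The Lax pair}
Consider the bounded self-adjoint operator
\[
Q_uf=u\,\bbP(\overline uf),\quad f\in L^2,
\]
and define unitary operators $U(t)$ on $L^2$ by
\[
iU'(t)=Q_{u_t}U(t),\qquad U(0)=I.
\]
Since $Q_{u_t}$ vanishes on $H^2_-$, both $U(t)$ and $U(t)^*$ are the identity on $H^2_-$ and preserve $H^2$. We write
\[
p_t=e^{-itH_u^2}u.
\]

\begin{lemma}\label{lma.c1}
We have $U(t)^*H_{u_t}^2U(t)=H_u^2$ on $H^2$, and $U(t)^*u_t=p_t$. In particular,
\begin{equation}
\norm{u_t}=\norm{u},\qquad\norm{u_t-R_\kappa(u_t)}=\norm{u-R_\kappa(u)}.
\label{c1}
\end{equation}
\end{lemma}

\begin{proof}
Write $w=u_t$, $H=H_w$ and $Q=Q_w$. For $f\in H^2$ we have
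\[
\overline wf=\bbP(\overline wf)+\overline{Hf}.
\]
Multiply this identity by $w$, multiply its complex conjugate by $\abs{w}^2$, and apply $\bbP$ to both. This gives, in turn,
\[
\bbP(\abs{w}^2f)=(Q+H^2)f,\qquad
\bbP(\abs{w}^2w\overline f)=HQf+(Q+H^2)Hf.
\]
By \eqref{a1}, it follows that
\[
\partial_tw=-i(Q+H^2)w,\qquad \partial_tH=-i(HQ+QH+H^3).
\]
As $H$ is anti-linear, the second equation yields $\partial_t(H^2)=-i[Q,H^2]$, so $U^*H^2U$ is constant. The first equation then becomes $\partial_t(U^*w)=-iH_u^2U^*w$, whence $U^*w=p_t$. Finally, $U^*(w-R_\kappa(w))=e^{-itH_u^2}(u-R_\kappa(u))$, and \eqref{c1} follows.
\end{proof}

\subsection{A commutation relation between $U(t)$ and $S_\xi$}
Following \cite{GP2}, set
\begin{equation}
L_u(t)=\frac1{2\pi}\int_0^t\jap{\cdot,p_s}p_s\,ds.
\label{c2}
\end{equation}
We regard it as a bounded self-adjoint operator on $L^2$.

\begin{lemma}\label{lma.c2}
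The operator $U_\xi(t)=S_\xi U(t)S_\xi^*$ is differentiable in $\xi$ in the operator norm, and
\[
\partial_\xi U_\xi(t)=iS_\xi U(t)L_u(t)S_\xi^*.
\]
\end{lemma}

\begin{proof}
Since $S_\xi$ is a unitary group, it suffices to consider $\xi=0$. The operator $S_\xi\bbP S_\xi^*$ is the projection onto the frequencies in $[\xi,\infty)$, and the Fourier transform of $\overline{u_s}f$ at $\eta$ equals $\jap{f,S_\eta u_s}$. By Plancherel's theorem,
\[
Q_{u_s}-S_\xi Q_{u_s}S_\xi^*=\frac1{2\pi}\int_0^\xi\jap{\cdot,S_\eta u_s}S_\eta u_s\,d\eta .
\]
Integrating the identity $\partial_s(U^*U_\xi)=iU^*(Q_{u_s}-S_\xi Q_{u_s}S_\xi^*)U_\xi$, we obtain
\[
U(t)^*U_\xi(t)-I=\frac i{2\pi}\int_0^t\int_0^\xi
\jap{\cdot,U_\xi(s)^*S_\eta u_s}\,U(s)^*S_\eta u_s\,d\eta\,ds .
\]
The two vectors in the integrand are continuous in $(s,\xi,\eta)$ with values in $L^2$. By Lemma~\ref{lma.c1}, both equal $p_s$ at $\xi=\eta=0$. So the right hand side is $i\xi L_u(t)+o(\xi)$ in the operator norm.
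\end{proof}

\subsection{Two propagators tested against bounded functions}
Fix $t\in\bbR$ and $u,v\in\calD$. Let $U$ and $V$ be the corresponding propagators at time $t$. Put $q_s=e^{-isH_v^2}v$, so that $d(s)=\norm{p_s-q_s}$, and
\[
\delta=(\norm{u}+\norm{v})\Abs{\int_0^td(s)\,ds}.
\]

\begin{lemma}\label{lma.c3}
For all $f,g\in L^2\cap L^\infty$,
\[
\abs{\jap{U^*f,V^*g}-\jap{f,g}}\leq\delta\norm{f}_{L^\infty}\norm{g}_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $F(\xi)=\jap{S_\xi VU^*S_\xi^*f,g}$. Then $F(0)=\jap{U^*f,V^*g}$. Since $VU^*=I$ on $H^2_-$,
\[
\abs{F(\xi)-\jap{f,g}}\leq2\norm{\bbP S_\xi^*f}\norm{g}\to0,\quad\xi\to+\infty.
\]
It remains to bound $\int_0^\infty\abs{F'(\xi)}d\xi$. By Lemma~\ref{lma.c2},
\[
F'(\xi)=i\jap{S_\xi V(L_v(t)-L_u(t))U^*S_\xi^*f,g},
\]
where
\begin{equation}
L_v(t)-L_u(t)=\frac1{2\pi}\int_0^t\bigl(\jap{\cdot,q_s}(q_s-p_s)+\jap{\cdot,q_s-p_s}p_s\bigr)ds .
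\label{c3}
\end{equation}
For a rank one operator $K=\jap{\cdot,\varphi}\psi$ we have
\[
\jap{S_\xi VKU^*S_\xi^*f,g}=\jap{f,S_\xi U\varphi}\,\overline{\jap{g,S_\xi V\psi}}.
\]
As functions of $\xi$, the two inner products on the right are the Fourier transforms of $f\overline{U\varphi}$ and $g\overline{V\psi}$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\frac1{2\pi}\int_\bbR\abs{\jap{S_\xi VKU^*S_\xi^*f,g}}\,d\xi
\leq\norm{f}_{L^\infty}\norm{g}_{L^\infty}\norm{\varphi}\norm{\psi}.
\]
Apply this to the two terms in \eqref{c3} and integrate in $s$. Since $\norm{p_s}=\norm{u}$ and $\norm{q_s}=\norm{v}$, we get $\int_\bbR\abs{F'}d\xi\leq\delta\norm{f}_{L^\infty}\norm{g}_{L^\infty}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.a2}}
Take $f=R_\kappa(u_t)$ and $g=R_\kappa(v_t)$. Both are bounded by $\kappa$ according to Lemma~\ref{lma.b1}, so Lemma~\ref{lma.c3} gives
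\[
\norm{f-g}^2-\norm{U^*f-V^*g}^2=2\Re\bigl(\jap{U^*f,V^*g}-\jap{f,g}\bigr)\leq2\kappa^2\delta .
\]
Let $\varepsilon=\norm{u-R_\kappa(u)}+\norm{v-R_\kappa(v)}$. By Lemma~\ref{lma.c1}, we have $\norm{u_t-f}+\norm{v_t-g}=\varepsilon$ and $\norm{U^*u_t-V^*v_t}=d(t)$. Therefore
\[
\norm{u_t-v_t}\leq\varepsilon+\norm{U^*f-V^*g}+\kappa\sqrt{2\delta}
\leq2\varepsilon+d(t)+\kappa\sqrt{2\delta},
\]
which is \eqref{a3}. \qed

\section{Completing the proof of Theorem~\ref{thm.a1}}\label{sec.d}

\subsection{The extension and properties (i)--(iii)}
Let $u\in H^2$, and let $u_n\in\calD$ converge to $u$. By Theorem~\ref{thm.a2} and Lemma~\ref{lma.b2}(ii), for all $T,\kappa>0$,
\[
\limsup_{m,n\to\infty}\ \sup_{\abs{t}\leq T}\norm{\Phi(t)u_n-\Phi(t)u_m}
\leq4\sup_n\norm{u_n-R_\kappa(u_n)}.
\]
By Lemma~\ref{lma.b2}(i), the right hand side tends to zero as $\kappa\to\infty$. Hence the limit
\[
\wt\Phi(t)u=\lim_{n\to\infty}\Phi(t)u_n
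\]
exists in $H^2$, locally uniformly in $t$. Interlacing two sequences shows that it depends only on $u$. In particular, $\wt\Phi=\Phi$ on $\calD$.

For $\wt\Phi$, property (i) follows from \eqref{c1}, and (iii) from the locally uniform convergence. To prove (ii), let $u_n\to u$ be any convergent sequence in $H^2$, and choose $v_n\in\calD$ with
\[
\norm{v_n-u_n}+\sup_{\abs{t}\leq n}\norm{\Phi(t)v_n-\wt\Phi(t)u_n}\leq1/n .
\]
Then $v_n\to u$, so $\Phi(t)v_n\to\wt\Phi(t)u$ locally uniformly, and (ii) follows. By (ii), the group law passes from $\calD$ to $H^2$.

\subsection{Conservation laws and property (iv)}
Let $N:H^2\to[0,\infty]$ be either the energy $E$ or the squared Sobolev norm
\[
\norm{u}_{W^{1/2,2}}^2=\frac1{2\pi}\int_0^\infty(1+\xi)\abs{\wh u(\xi)}^2d\xi .
\]
Both are conserved for data in $\calD$. Indeed, for $w=u_t$ the norm $\norm{w}$ is constant, and
\[
\partial_tE(w)=\Re\jap{\partial_tw,i\partial_tw}=0,\qquad
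\partial_t\jap{-i\partial_xw,w}=2\Re\jap{\partial_xw,\abs{w}^2w}=0.
\]
Both are lower semicontinuous on $H^2$ by Fatou's lemma.

For $u\in H^2$, the Poisson integrals $u_n=u(\cdot+i/n)$ lie in $\calD$, converge to $u$, and satisfy $N(u_n)\leq N(u)$. Hence
\[
N(\wt\Phi(t)u)\leq\liminf_{n\to\infty}N(\Phi(t)u_n)\leq N(u).
\]
The same inequality for the datum $\wt\Phi(t)u$ and the time $-t$ gives $N(\wt\Phi(t)u)=N(u)$. Since $H^2\cap L^4=H^2\cap H^4$, the case $N=E$ is (iv).

\subsection{Agreement with the flow on $W^{1/2,2}$}
It remains to check that $\wt\Phi(t)u=\Phi(t)u$ for every $u\in H^2\cap W^{1/2,2}$. The trajectory $\wt\Phi(t)u$ is continuous in $L^2$ and has constant norm in the Hilbert space $W^{1/2,2}$, so it is continuous in $W^{1/2,2}$. With $u_n=u(\cdot+i/n)$, the solutions $\Phi(t)u_n$ are bounded in $W^{1/2,2}\subset L^8$ and converge in $L^2$. Hence they converge in $L^6$, locally uniformly in $t$. Passing to the limit in the integrated form of \eqref{a1}, we find that $\wt\Phi(t)u$ is a solution in $C(\bbR;H^2\cap W^{1/2,2})$. By uniqueness it equals $\Phi(t)u$. This proves Theorem~\ref{thm.a1}, and from now on we write $\Phi$ for $\wt\Phi$. \qed

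\section{The explicit formula for data in $H^2$}\label{sec.e}

We now show that the extended flow is given by the formula of \cite{GP2}. To state it, we need $H_u^2$ for unbounded symbols. The required facts are due to \cite{GP1,GP2}; the identity \eqref{b2} gives a short proof of them.

\subsection{Hankel operators with symbols in $H^2$}
The adjoint of a densely defined anti-linear operator $T$ is defined by $\jap{Tg,f}=\jap{T^*f,g}$. For $u\in H^2$, let $H_u^0g=\bbP(u\overline g)$ on the domain $H^2\cap L^\infty$, and set $H_u=(H_u^0)^*$. This is a closed extension of $H_u^0$. As in \cite{GP2}, its domain consists of those $f\in H^2$ for which the Fourier transform of $u\overline f$ is square integrable on $(0,\infty)$. (For one inclusion, test with $\wh g\in C_c^\infty(0,\infty)$. For the other, approximate $g\in H^2\cap L^\infty$ by $g(\cdot+i/n)$ and use dominated convergence.)

\begin{lemma}\label{lma.e1}
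For $u\in H^2$, the operator $H_u^2$ is self-adjoint and non-negative. If $u_n\in\calD$ and $u_n\to u$ in $H^2$, then $e^{-itH_{u_n}^2}u_n\to e^{-itH_u^2}u$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
Fix $\kappa>0$. By \eqref{b3}, the functions $b_n,c_n$ associated with $u_n$ converge in $H^2$ to some $b,c$. Put $a=1-c$. Then \eqref{b2} holds, and so does \eqref{b1}, by dominated convergence along a subsequence. For $f\in\Dom H_u$ and $g\in H^2\cap L^\infty$, it follows that
\[
\jap{H_uf,ag}=\jap{u\overline a,fg}=\kappa\int_\bbR b\overline f\overline g\,dx .
\]
By continuity, the first and last expressions agree for all $g\in H^2$. Thus
\[
\jap{H_uf,ag}=\jap{H_ug,af},\quad f,g\in\Dom H_u .
\]
We have $\abs{a}\leq1$ and, by \eqref{b1}, $\norm{1-a}\leq\norm{u}/\kappa$. So $af\to f$ and $ag\to g$ as $\kappa\to\infty$, and $H_u$ is symmetric. Consequently $H_u\subset H_u^*\subset(H_u^0)^*=H_u$. By von Neumann's theorem, applied to $H_u$ composed with a conjugation, $H_u^2=H_u^*H_u$ is self-adjoint and non-negative.

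The bounded functions $b,c$ lie in $\Dom H_u$, and \eqref{b1} says that $\kappa b=r_\kappa(H_u^2)u$. In the notation of the proof of Lemma~\ref{lma.b2}, we thus have $\Lambda_n\varphi\to\varphi(H_u^2)u$ for $\varphi=r_\kappa$, and hence for all $\varphi\in C_0$. Taking $\varphi(\lambda)=e^{-it\lambda}r_\kappa(\lambda)$ and letting $\kappa\to\infty$ identifies the limit in Lemma~\ref{lma.b2}(ii) as $e^{-itH_u^2}u$.
\end{proof}

\subsection{The formula}
The vectors $p_t$ and the operator \eqref{c2} now make sense for all $u\in H^2$. Let $A$ be the operator of multiplication by $x$ in $H^2$. We recall the standard description of its adjoint (see e.g.\ \cite[Section~2]{GG3}). A function $h\in H^2$ lies in $\Dom A^*$ exactly when $xh+\lambda\in L^2$ for some constant $\lambda$, and then
\begin{equation}
A^*h=xh+\lambda,\qquad I_+(h):=\wh h(0^+)=2\pi i\lambda .
\label{e1}
\end{equation}
Since $-A^*$ is maximal dissipative and $L_u(t)$ is bounded and self-adjoint, $A^*+L_u(t)-z$ is invertible in $H^2$ for $\Im z>0$.

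\begin{theorem}[G\'erard--Pushnitski \cite{GP2}]\label{thm.e2}
For $u\in H^2$, $t\in\bbR$ and $\Im z>0$,
\[
(\Phi(t)u)(z)=\frac1{2\pi i}I_+\bigl[(A^*+L_u(t)-z)^{-1}e^{-itH_u^2}u\bigr].
\]
\end{theorem}

\begin{proof}
Let $X$ be the self-adjoint operator of multiplication by $x$ in $L^2$, and write $L=L_u(t)$. Suppose first that $u\in\calD$, and write $U=U(t)$. For $f\in\Dom X$, differentiate $S_\xi U^*f=U_\xi^*S_\xi f$ at $\xi=0$ using Lemma~\ref{lma.c2}. This gives $U^*f\in\Dom X$ and $(X+L)U^*f=U^*Xf$.

For $f=u_t/(x-z)$ we obtain $U^*f=(X+L-z)^{-1}p_t$. The component of $f$ in $H^2_-$ is $u_t(z)/(x-z)$, and $U^*$ does not change this component. Hence
\begin{equation}
(I-\bbP)(X+L-z)^{-1}p_t=\frac{u_t(z)}{x-z}.
\label{e2}
\end{equation}
If $u_n\in\calD$ converge to $u\in H^2$, then $L_{u_n}(t)\to L_u(t)$ in norm by Lemma~\ref{lma.e1}. That lemma, the resolvent identity and Theorem~\ref{thm.a1}(ii) extend \eqref{e2} to all $u\in H^2$.

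Let $h=\bbP(X+L-z)^{-1}p_t$. Since $L$ vanishes on $H^2_-$, \eqref{e2} gives
\[
(x-z)h+u_t(z)+Lh=p_t .
\]
By \eqref{e1}, this means that $h\in\Dom A^*$, $(A^*+L-z)h=p_t$ and $I_+(h)=2\pi i\,u_t(z)$.
\end{proof}

\end{document}
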